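\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{$F$-injectivity and the multiplicity bound of Huneke and Watanabe}
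\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a local ring of characteristic $p>0$, dimension $d$ and embedding dimension $v$. Huneke and Watanabe proved that $e(R)\leq\binom{v}{d}$ when $R$ is $F$-pure, and asked whether $F$-injectivity suffices. We answer this question negatively: over every algebraically closed field of positive characteristic there are equidimensional $F$-injective complete local rings for which $e(R)-\binom{v}{d}$ is arbitrarily large. It follows that the Brian\c{c}on-Skoda theorem for $F$-pure and Du Bois singularities does not extend to $F$-injective ones. We also prove the bound for a class of $F$-injective rings with one-dimensional non-Cohen-Macaulay locus.
\end{abstract}
\maketitle

\section{Introduction}

A local ring $(R,\m)$ of characteristic $p>0$ is $F$-injective if no nonzero class in any $H^i_\m(R)$ is killed by Frobenius. Such rings include the $F$-pure rings, and they are regarded as the counterpart of Du Bois singularities \cite{Fed,Sch}. A basic property of an $F$-pure ring is that its multiplicity is bounded in terms of its dimension $d$ and its embedding dimension $v$. Huneke and Watanabe \cite{HW} proved that $e(R)\leq\binom vd$, a value attained by the union of all $d$-dimensional coordinate subspaces of $\mathbb{A}^v$. They left the following question open.

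\begin{question}[{\it cf.} Remark 3.4 in \cite{HW}, and \cite{KZ}]
\label{question}
Does every $F$-injective local ring of dimension $d$ and embedding dimension $v$ satisfy $e(R)\leq\binom vd$?
\end{question}

The proof in \cite{HW} works as soon as a minimal reduction of $\m$ is Frobenius closed. Ma \cite{Ma} showed that all parameter ideals of an $F$-injective ring are Frobenius closed when $H^i_\m(R)$ has finite length for $i<d$, and Katzman and Zhang \cite{KZ} answered Question \ref{question} positively for these rings. Huong and Quy \cite{HQ} gave a weaker bound that involves the Frobenius test exponent. Quy and Shimomoto \cite{QS} found an $F$-injective ring with a parameter ideal that is not Frobenius closed, but this does not decide the question. In characteristic $0$ the answer is positive. After earlier work of Shibata \cite{Shi}, Park \cite{Par} proved the bound for all Du Bois singularities. Our main result is that characteristic $p$ is different.

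\begin{theorem}
\label{main theorem}
Let $K$ be an algebraically closed field of characteristic $p>0$. There are equidimensional $F$-injective complete local rings $R$ with residue field $K$, all of the same embedding codimension $v-d$, for which $e(R)-\binom vd$ is arbitrarily large.
\end{theorem}

The containment $\overline{J^{n+1}}\subseteq J$ for $n$-generated ideals $J$ holds in $F$-pure rings, and Ma, McDonald, Rodr\'iguez and Schwede \cite{MMRS} proved it for Du Bois singularities. It fails in our examples.

\begin{corollary}
\label{main corollary}
In every prime characteristic there is an $F$-injective local ring $(R,\m)$, of some dimension $d$ and with infinite residue field, such that $\overline{\q^{d+1}}\not\subseteq\q$ for every minimal reduction $\q$ of $\m$.
\end{corollary}

Our starting point is the method of \cite{Ma}. There, $F$-injectivity is used to break the local cohomology sequence of $0\to R\to R^{1/q}\to R^{1/q}/R\to0$ into short exact sequences, and colength is then compared with multiplicity term by term. Carried beyond the finite length case, this comparison gives a new positive result.

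\begin{theorem}
\label{positive theorem}
Let $(R,\m)$ be an $F$-injective complete local ring with algebraically closed residue field. If $\depth R\geq d-1$ and the Matlis dual of $H^{d-1}_\m(R)$ has dimension at most one, then $e(R)\leq\binom vd$.
\end{theorem}

The comparison also shows where to look for a counterexample. By formula (\ref{count}) below, it can only fail when a submodule of a deficiency module needs more generators than the module itself, as happens for a non-principal ideal in a polynomial ring. We therefore build a graded Cohen-Macaulay ring whose multiplicity is too large, and in which the obstruction to $F$-injectivity is dual to a torsion-free module over a polynomial ring in many variables. As in the criterion for graded Du Bois rings in \cite[Section 4]{Ma}, this obstruction is the local cohomology of positive degree. Torsion-freeness allows us to cancel all of it by a connecting homomorphism that comes from one fixed four-dimensional ring.

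That ring is obtained by gluing along a purely inseparable extension. Inseparable extensions are a known source of pathologies of $F$-injective rings \cite{EH,MSS}, and a gluing of this kind underlies the recent example of Schwede and Simpson \cite{SS} showing that $F$-injectivity does not deform.

In what follows $K$ is an algebraically closed field of characteristic $p>0$, and $\m$ is the maximal or homogeneous maximal ideal of the ring at hand. Section 2 collects the facts that we need. Theorem \ref{positive theorem} is proved in Section 3. Theorem \ref{main theorem} and Corollary \ref{main corollary} are proved in Section 4.

\section{Preliminaries}

If $J'\subseteq J$ are ideals, the $p$-th power map acts on $J/J'$ and on its local cohomology. We call $J/J'$ {\it $F$-injective} if the action on every $H^i_\m(J/J')$ is injective. Inclusions of ideals and ring homomorphisms induce maps that commute with Frobenius, and so do the resulting connecting maps. Injectivity of Frobenius passes to Frobenius stable submodules and to extensions. Since $K$ is perfect, it also passes to tensor products over $K$. We use the K\"unneth formula freely, and we identify the local cohomology of a graded module with that of its completion. A module $M$ is {\it $b$-divisible} if $bM=M$.

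We write $M^{(\nu)}=\bigoplus_jM_{\nu j}$ and $M\#M'=\bigoplus_jM_j\otimes_KM'_j$. Let $H^i_+$ denote local cohomology with support in the ideal of elements of positive degree. If $H^i_+(M)$ and $H^i_+(M')$ vanish for $i\neq2$, then by \cite[Theorem 4.1.5]{GW}
\[
H^2_+(M\#M')=\big(H^2_+(M)\#M'\big)\oplus\big(M\#H^2_+(M')\big),\qquad H^3_+(M\#M')=H^2_+(M)\#H^2_+(M'),
\]
and the remaining $H^i_+(M\#M')$ vanish. We call this the {\it Segre formula}. It is the K\"unneth formula on the product of the two projective schemes, so it remains valid when one of the two rings has $K[[a]]$ as its degree zero part.

A Stanley-Reisner ring is $F$-pure, its local cohomology lives in nonpositive multidegrees, and its multiplicity is the number of faces of maximal dimension. Skeleta and joins of Cohen-Macaulay complexes are Cohen-Macaulay \cite{BH}. We also need the following result of Proudfoot and Speyer.

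\begin{theorem}[{\it cf.} Theorem 4 in \cite{PS}]
\label{PS}
Let $u_1,\dots,u_s$ be nonzero linear forms on a $K$-vector space. The kernel of the map $K[\lambda_1,\dots,\lambda_s]\to K[u_1^{-1},\dots,u_s^{-1}]$, $\lambda_j\mapsto u_j^{-1}$, is generated by the polynomials $\sum_{j\in\Gamma}c_j\prod_{i\in\Gamma\setminus\{j\}}\lambda_i$, where $\sum_{j\in\Gamma}c_ju_j=0$ runs through the linear relations of minimal support.
\end{theorem}

Consider a graded module with a Frobenius action that multiplies degrees by $p$. We call it {\it tame} if it vanishes in degrees $>1$ and Frobenius is injective in degrees $\leq0$. Tameness passes to graded Frobenius stable submodules and to extensions. Frobenius acts injectively on the quotient of a tame module by its degree one part.

\begin{lemma}
\label{hyperplanes}
Let $n\geq3$, let $C=K[x_1,\dots,x_n]/(x_1+\cdots+x_n)$ have the standard grading, and let $f=x_1\cdots x_n$. Then $H^{n-1}_\m(fC)$ is tame, and its degree one part has dimension one.
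\end{lemma}
\begin{proof}
As $fC\cong C(-n)$, the top degree is one, and the part of degree one is the socle. The Matlis dual of the Frobenius action is $u\mapsto\Phi(f^{p-1}u)$, where $\Phi$ is the Cartier operator of $C=K[x_1,\dots,x_{n-1}]$. For $i<n$, the only $p$-th power among the monomials of $x_i(x_1+\cdots+x_{n-1})^{p-1}$ is $x_i^p$, so $\Phi(f^{p-1}x_i)=x_i$. Hence $\m$ kills the cokernel of the dual map, and the kernel of Frobenius lies in the socle.
\end{proof}

Finally, recall that the Frobenius closure $\q^F$ of an ideal $\q$ consists of the elements $y$ with $y^q\in\q^{[q]}$ for some $q=p^e$.

\begin{lemma}[{\it cf.} \cite{HW,KZ}]
\label{colength}
Let $(R,\m)$ be a local ring of characteristic $p$ with infinite residue field, and let $\q$ be a minimal reduction of $\m$. Then $\m^{d+1}\subseteq\q^F$ and $l(R/(\q+\m^{d+1}))\leq\binom vd$.
\end{lemma}
\begin{proof}
For $q\gg0$ we have $\m^{(d+1)q}\subseteq\q^{dq}\subseteq\q^{[q]}$. The ring $R/\q$ has embedding dimension $v-d$, and there are $\binom vd$ monomials of degree at most $d$ in $v-d$ variables.
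\end{proof}

\section{Positive results}

In this section we adapt the length comparison of \cite[Section 3]{Ma}. Together with Lemma \ref{colength}, the next result proves Theorem \ref{positive theorem}.

\begin{theorem}
Let $R$ be as in Theorem \ref{positive theorem}, and let $\q=(x_1,\dots,x_d)$ be a minimal reduction of $\m$. Then $e(R)\leq l(R/\q^F)$.
\end{theorem}
\begin{proof}
The ring $R$ is reduced, and it is finite of rank $e(R)$ over $A=K[[x_1,\dots,x_d]]$, where $K$ is its coefficient field. Let $q=p^e\gg0$ and $Q=R^{1/q}/R$. By $F$-injectivity, the sequences
\[0\to H^i_\m(R)\to H^i_\m(R^{1/q})\to H^i_\m(Q)\to0\]
are exact. Thus $R$, $R^{1/q}$ and $Q$ have projective dimension at most one over $A$. Put $E=\Ext^1_A(R,A)$ and $E_Q=\Ext^1_A(Q,A)$. Local duality gives an exact sequence $0\to E_Q\to F^e_*E\to E\to0$.

Write $\mu$ for the number of generators over $A$. A module $M$ of projective dimension at most one satisfies $\mu(M)-\rank M=\mu(\Ext^1_A(M,A))$. The image of $R$ in $R^{1/q}/\q R^{1/q}$ is $R/\q^F$, so $l(R/\q^F)=\mu(R^{1/q})-\mu(Q)$. Since rank is additive, we obtain
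\begin{equation}
\label{count}
l(R/\q^F)-e(R)=\mu(F^e_*E)-\mu(E_Q).
\end{equation}
Let $l_0=l(H^0_\m(E))$ and $\overline E=E/H^0_\m(E)$. By the Artin-Rees lemma, $\mu(F^e_*E)=l_0+l(\overline E/\q^{[q]}\overline E)$. If $\overline E=0$, then $\mu(E_Q)\leq l_0$ and we are done. So assume $\overline E\neq0$.

The dual of Frobenius is a surjective $p^{-1}$-linear map on $E$, and it induces one on $\overline E$. A module with such a map has radical annihilator, so $O=R/\Ann\overline E$ is reduced of dimension one. Its normalization $\widetilde O$ is a product of copies of $K[[t]]$, say with primitive idempotents $\varepsilon_i$. A general $K$-linear combination $x$ of the $x_j$ generates $\m\widetilde O$. The $p^{-1}$-linear map extends to a surjective one on $E'=\sum_i\varepsilon_i\overline E\subseteq\overline E[1/x]$. So the finite length module $E'/\overline E$ has radical annihilator, and $xE'\subseteq\overline E$.

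For $q\gg0$ we have $(x_j/x)^q\in O+\sum_iK\varepsilon_i$. Therefore $\q^{[q]}\overline E\subseteq x^qE'\subseteq x^{q-1}\overline E$, and
\[\mu(F^e_*E)\geq l_0+(q-1)e(x,E)=l_0+e(x,E_Q)\geq l(E_Q/xE_Q)\geq\mu(E_Q).\]
Now apply (\ref{count}).
\end{proof}

\section{Negative results}

We prove Theorem \ref{main theorem} by combining two independent constructions. The first produces the fixed four-dimensional ring. Put
\[N=K[[a,x_1,\dots,x_4]]/(x_1x_2x_3x_4),\qquad Z=N/(x_1+\cdots+x_4).\]
Let $\lambda=\lambda_1,\dots,\lambda_s$ be further variables. We grade the local cohomology of $Z[[\lambda]]$ by $\deg x_i=1$ and $\deg a=\deg\lambda_j=0$.

\begin{proposition}
\label{gadget}
There are an equidimensional complete local $K$-algebra $G$ of dimension four, a surjection $\pi\colon G\to N$ with kernel $\fc$, and a local $K$-algebra map $\iota\colon G\to Z[[t]]$, with the following properties.
\begin{enumerate}
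\item The maps $\pi$ and $\iota$ induce the same map $G\to Z$.
\item Both $\fc$ and $G$ are $F$-injective of depth at least three, and $H^3_\m(G)$ is divisible by every element of $\pi^{-1}(a)$.
\item Let $\tau\in K[\lambda]$ be a nonzero form of positive degree and put $b=a\tau$. Let $\iota_b\colon G[[\lambda]]\to Z[[\lambda]]$ be the $K[[\lambda]]$-algebra map obtained from $\iota$ by $t\mapsto b$. Then the image of $H^{s+3}_\m(G[[\lambda]])\to H^{s+3}_\m(Z[[\lambda]])$ is exactly the degree one part.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U=K[x_1,\dots,x_4]/(x_1+\cdots+x_4,\,x_1x_2x_3x_4)$. By Lemma \ref{hyperplanes}, $H^2_+(U)$ is tame and its degree one part is spanned by one class $\eta$. Let $D=K[[a]]$, let $D'=K[[\beta]]$ with $\beta^p=a$, and let $\widetilde D=D'\times D$. We embed $D$ diagonally in $\widetilde D$.

For a ring with an augmentation to $D$, we write $H^i_+$ for local cohomology with support in the kernel of the augmentation. On a module $M$ with this support, $H^*_\m(M)$ is computed by $M\to M[1/\tilde a]$, for any lift $\tilde a$ of $a$. If $M$ has a Frobenius action, we call it {\it good} when $H^0_\m(M)=0$ and Frobenius is injective on $H^1_\m(M)$. The modules $D$ and $D'$ are good, and extensions of good modules are good.

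\medskip
{\it Step 1: two Segre products.} Let $P=D[X,Y]$ with $\deg X=\deg Y=1$, and put
\[\nu=p+1,\qquad g=X(Y^p-aX^p),\qquad g'=(Y-X)g.\]
Then $\Proj P/(g)=\Spec\widetilde D$ and $\Proj P/(g')=\Spec(\widetilde D\times D)$. Consider
\[0\to H^1_+(P/(g))\to H^2_+(gP)\to H^2_+(P)\to0.\]
The left term is $D'X^j\times DY^j$ in degree $j<0$, and it is $\widetilde D/D\cong D'$ in degree zero. The middle term vanishes in degrees $\geq\nu$. So $H^2_+(gP)^{(\nu)}$ is good and lives in degrees $\leq0$. The same argument applies to $H^2_+(g'P)^{(\nu)}$. It also shows that the restriction map $P_j\to\widetilde D\times D$ is onto for $j\geq\nu$.

Let $W=P\times_{P/(g)}P$ and $V=W^{(\nu)}\#K[y_0,y_1]$. We have $W=gP\oplus P$, and the Mayer-Vietoris sequence identifies $H^2_+(W)_0$ with $H^1_+(P/(g))_0\cong D'$. By the Segre formula, the only nonzero modules $H^i_+(V)$ are $H^2_+(V)=H^2_+(W)_0$ and $H^3_+(V)$, and both are good. The finite map $V\to W$ given by $(y_0,y_1)\mapsto(1,0)$ induces the inclusion of $H^2_+(W)_0$ in $H^2_+(W)$.

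Let $B=U\#P^{(\nu)}$, and consider its ideals
\[\ii=U\#(gP)^{(\nu)},\qquad\ii_0=U\#((Y-X)P)^{(\nu)},\qquad\jj=\ii\cap\ii_0=U\#(g'P)^{(\nu)}.\]
By the surjectivity noted above, $\ii+\ii_0=B_+$ and $B/\ii=D\oplus(U_+\otimes\widetilde D)$. Setting $X=Y=1$ gives $B/\ii_0=U\otimes D$. By the Segre formula, $H^i_+(\jj)$ and $H^i_+(\ii_0)$ vanish for $i\neq2,3$. The same formula shows that $H^2_+(\jj)$ lives in degree zero, that $H^3_+(\jj)$ is good and lives in degrees $\leq0$, and that
\begin{equation}
\label{i0}
H^2_+(\ii_0)=\eta\otimes(Y-X)P_{\nu-1},
\end{equation}
which lives in degree one. From now on we replace $P$, $W$, $V$, $B$ and their ideals by their completions. Thus $B/\ii_0=Z$.

\medskip
{\it Step 2: a map that raises degrees.} Let $Z'=Z\otimes_DD'$. Then
\[Z'=Z'/(x_3)\times_{Z''}Z'/(x_1x_2x_4),\quad\text{where } Z''=D'[[x_1,x_2]]/(x_1x_2(x_1+x_2)).\]
Let $\ell=x_1+c_2x_2+c_3x_3$ with $c_2,c_3\in K$ general, and put $\epsilon=x_1(x_1+x_2)/\ell\in Z''[1/\ell]$. This function equals $x_1$ on the branch $x_2=0$, and it is zero on the other two branches. Hence $\epsilon\notin Z''$, while $\epsilon^j=x_1^{j-1}(x_1+x_2)\in Z''$ for $j\geq2$. The Mayer-Vietoris map $H^1_+(Z'')\to H^2_+(Z')$ is injective, so after rescaling $\eta$ it sends the class of $\epsilon$ to $\eta$.

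Define a local $K$-algebra map $P=K[[a,X,Y]]\to Z'$ by
\[a\mapsto\beta^p+x_1^{p-1}(x_1+x_2),\qquad X\mapsto\ell,\qquad Y\mapsto\beta\ell+x_1(x_1+x_2)+x_3.\]
The images of $X$ and $Y$ generate $(x_1,\dots,x_4)$ up to radical, as one checks on the four lines of $\Spec U/(\ell)$. In particular the map is finite. In $Z''$ we have $a\mapsto(\beta+\epsilon)^p$ and $Y\mapsto(\beta+\epsilon)\ell$, so $g\mapsto0$. We therefore get a map of fiber products $\phi'\colon W\to Z'$.

An element $u(\beta)\in D'\cong H^1_+(P/(g))_0$ is represented by the function that equals $u(Y/X)$ where $X\neq0$ and vanishes on the component $X=0$. It pulls back to $u(\beta+\epsilon)$, which is congruent to $u'(\beta)\epsilon$ modulo $Z''$. By naturality of the Mayer-Vietoris sequence, $\phi'$ sends $u\in H^2_+(W)_0$ to $\eta\otimes u'(\beta)$.

Let $\phi''\colon W\to P\to Z$ be a projection followed by the $D$-algebra map that sends $X,Y$ to a linear system of parameters of $U$. It kills $H^2_+(W)_0$, because $H^2_+(P)_0=0$. The pair $(\phi',\phi'')$ takes values in the subring $B/\ii$ of $Z'\times Z$. Composing with $V\to W$, we obtain a finite map $\phi\colon V\to B/\ii$ that respects the augmentations. It induces
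\begin{equation}
\label{derivative}
D'\cong H^2_+(V)\longrightarrow H^2_+(B/\ii)=H^2_+(U)\otimes\widetilde D,\qquad u\mapsto\eta\otimes(u'(\beta),0).
\end{equation}
This map is nonzero, and its image lies in degree one.

\medskip
{\it Step 3: the ring $G$.} Define
\[G=V\times_{B/\ii}B\times_ZN\ \subseteq\ V\times B\times N.\]
It contains $\jj$, and $G/\jj=V\times_DN$ because $B/\jj=B/\ii\times_DZ$. It follows that $V\times B\times N$ is finite over $G$. So $G$ is Noetherian by the Eakin-Nagata theorem, and it is complete, local and equidimensional of dimension four. Let $\pi$ be the projection onto $N$. Let $\iota$ be the projection to $B$ followed by $X\mapsto1$, $Y\mapsto1+t$. Then (1) holds.

We have a commutative diagram with exact rows, in which the right vertical map is $\phi$:
\[
\begin{array}{ccccccccc}
0&\to&\jj&\to&\fc&\to&V_+&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&\jj&\to&\ii_0&\to&B_+/\ii&\to&0.
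\end{array}
\]
The bottom row identifies $H^2_+(\jj)$ with $H^1_+(B_+/\ii)=\widetilde D$. So the connecting map $D=H^1_+(V_+)\to H^2_+(\jj)$ is the diagonal. The connecting map $H^2_+(V_+)\to H^3_+(\jj)$ factors through (\ref{derivative}). It is zero, because $H^3_+(\jj)$ vanishes in degree one. Thus $H^i_+(\fc)=0$ for $i\neq2,3$, and we have exact sequences
\[0\to\widetilde D/D\to H^2_+(\fc)\to H^2_+(V)\to0,\qquad0\to H^3_+(\jj)\to H^3_+(\fc)\to H^3_+(V)\to0.\]
Hence every $H^i_+(\fc)$ is good. The only nonzero $H^i_+(N)$ is the good module $H^3_+(N)$. So every $H^i_+(G)$ is good as well, and $H^2_+(G)=H^2_+(\fc)$. For both $\fc$ and $G$ we conclude that $H^{i+1}_\m(-)=H^1_\m(H^i_+(-))$, which proves (2).

For (3), note that $\iota_b$ is onto, since it is onto modulo $(\lambda)$. On $H^2_+$ it factors through the base change of (\ref{i0}), where it is given by
\[\eta\otimes\gamma(X,Y)\mapsto\eta\otimes\gamma(1,1+b).\]
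Since $H^2_+(\fc)$ surjects onto $H^2_+(V)$ and (\ref{derivative}) is nonzero, the image of $H^2_+(\fc)$ in (\ref{i0}) contains some $\eta\otimes\gamma$ with $\gamma\neq0$. As $b$ is transcendental over $D$, we have $\gamma(1,1+b)\neq0$. So $\iota_b$ maps $H^2_+(G[[\lambda]])$ into $\eta\otimes D[[\lambda]]$, with a cokernel of dimension at most $s$. Now apply $H^{s+1}_\m(-)$, which is right exact on these modules and kills that cokernel. The elements $\tilde a,\lambda_1,\dots,\lambda_s$ form a weak regular sequence on every $H^i_+(G[[\lambda]])$ and $H^i_+(Z[[\lambda]])$, so $H^{s+3}_\m(-)=H^{s+1}_\m(H^2_+(-))$ for both rings. This proves (3).
\end{proof}

The second construction produces the large multiplicity. Fix $h\geq1$, and put
\[r=h+2,\qquad n=r+4,\qquad w=n+h+1.\]
For $s\geq r+2$, put $d=s+4$ and $v=s+w$. Let $\Lambda=K[\lambda_1,\dots,\lambda_s]$, and let
\[S=\Lambda[a,x_1,\dots,x_n,z_1,\dots,z_h],\]
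a polynomial ring in $v$ variables. Unless we say otherwise, degrees refer to the grading in which the $x_i$ have degree one and all other variables have degree zero. Let $\fa_j\subseteq\Lambda$ be generated by all products of $s-j+1$ distinct variables. Then $\Lambda/\fa_j$ is a Cohen-Macaulay Stanley-Reisner ring of dimension $s-j$. For $1\leq i\leq5$, put
\[Q_i=(x_i,\ x_1+\cdots+x_5,\ x_6,\dots,x_n,\ z_1,\dots,z_h)\subseteq S.\]

\begin{proposition}
\label{graded}
There are a radical ideal $I\subseteq S$, homogeneous for the above grading and for the standard one, and a nonconstant form $\tau\in\Lambda$, such that the following hold with $b=a\tau$.
\begin{enumerate}
\item $S/I$ is Cohen-Macaulay of dimension $d$, and $H^d_\m(S/I)$ is tame.
\item $Q_1,\dots,Q_5$ are minimal primes of $I$, and $b$ lies in all the other minimal primes.
\item $(z_1,\dots,z_h)\fa_r\subseteq I\subseteq(x_6,\dots,x_n)+\fa_rS$.
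\item The sum of the multiplicities $e(S/Q)$ over the other minimal primes $Q$ is at least
\[\binom vd+\binom{s-1}{r}-\sum_{i=0}^{r-1}\binom si\binom w{i+4}.\]
\item The degree one part of $H^d_\m(S/I)$ is $b$-divisible.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose linear forms $\ell_1,\dots,\ell_r$ in $u_1,\dots,u_s$ whose coefficient matrix has no vanishing minor. For $\sigma\subseteq[r]=\{1,\dots,r\}$, restrict the $u_j$ to the subspace $\{\ell_i=0\text{ for }i\in\sigma\}$, and let $\p_\sigma\subseteq\Lambda$ be the prime ideal of Theorem \ref{PS}. Then $\p_\emptyset=0$, and $\p_\sigma\subseteq\p_{\sigma'}$ if and only if $\sigma\subseteq\sigma'$. No $\p_\sigma$ contains a monomial.

The supports of the minimal relations are all the sets of $s-|\sigma|+1$ indices. So Theorem \ref{PS} shows that $\p_\sigma\subseteq\fa_{|\sigma|+1}$. It also shows that, modulo $\lambda_s$, the ideal $\p_\sigma$ is generated by all products of $s-|\sigma|$ distinct variables among $\lambda_1,\dots,\lambda_{s-1}$. Hence $\Lambda/\p_\sigma$ is Cohen-Macaulay of dimension $s-|\sigma|$ and multiplicity $\binom{s-1}{|\sigma|}$. It is $F$-injective, because $F$-injectivity deforms in Cohen-Macaulay rings \cite{Fed}.

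Let $C=K[a,x_1,\dots,x_n]/(x_1+\cdots+x_n)$, and consider the regular sequence
\[f_1=ax_1\cdots x_5,\qquad f_i=x_{i+4}\quad(2\leq i\leq r).\]
Put $f_\sigma=\prod_{i\in\sigma}f_i$, $f=f_{[r]}$ and $C_\sigma=C/(f_i:i\notin\sigma)$. The ring $C_\sigma$ is a reduced complete intersection of dimension $4+|\sigma|$. By Lemma \ref{hyperplanes} and the $F$-injectivity of $aK[a]$, the module $H^n_\m(fC)$ is tame. For $i\notin\sigma$ and $\sigma'=\sigma\cup\{i\}$, there is an exact sequence
\[0\to f_{\sigma'}C_{\sigma'}\to f_\sigma C_{\sigma'}\to f_\sigma C_\sigma\to0.\]
The connecting maps embed the top local cohomology of each $f_\sigma C_\sigma$ in $H^n_\m(fC)$, so it is tame. The same holds for $C/fC$.

Define two quotients of $S$, in which the $z_j$ map to zero:
\[T=(C\otimes\Lambda)\Big/\sum_\sigma(f_\sigma\p_\sigma),\qquad\overline T=(C\otimes\Lambda)/(\fa_r,\ f\fa_{r+1}).\]
The ring $C$ is free over $K[f_1,\dots,f_r]$, and $T$ is the base change to $C$ of
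\[\bigoplus_{k\in\mathbb N^r}f_1^{k_1}\cdots f_r^{k_r}\cdot\Lambda/\p_{\operatorname{supp}k}.\]
Filtering by the support of $k$, we see that $T$ has a filtration by ideals whose factors are the modules $f_\sigma C_\sigma\otimes\Lambda/\p_\sigma$, each occurring once. Hence $T$ is Cohen-Macaulay of dimension $d$, and $H^d_\m(T)$ is tame. Its minimal primes are those of the rings $C_\sigma\otimes\Lambda/\p_\sigma$. It has length one at each of them, so it is reduced. Similarly, the exact sequence
\[0\to fC\otimes\Lambda/\fa_{r+1}\to\overline T\to C/fC\otimes\Lambda/\fa_r\to0\]
shows that $\overline T$ is Cohen-Macaulay of dimension $d-1$, with tame top local cohomology.

Let $K[\Delta]$ be the quotient of $S$ by $\fa_r$ and all products of $d+1$ distinct variables. The complex $\Delta$ is a skeleton of the join of a simplex with a skeleton of a simplex. So $K[\Delta]$ is Cohen-Macaulay of dimension $d$. A product of $d+1$ distinct variables that involves no $z_j$ and is not in $\fa_rS$ equals $f$ times a generator of $\fa_{r+1}$. Since $\p_\sigma\subseteq\fa_{|\sigma|+1}$, it follows that $T\otimes_SK[\Delta]=\overline T$. Let $I$ be the kernel of $S\to T\times K[\Delta]$. Then (1) follows from the exact sequence
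\[0\to S/I\to T\times K[\Delta]\to\overline T\to0.\]

Let $\tau$ be the product of the generators of the principal ideals $\p_{\{1\}},\dots,\p_{\{r\}}$. It lies in $\fa_r$ and in every $\p_\sigma$ with $\sigma\neq\emptyset$. The minimal primes of $C_\emptyset\otimes\Lambda$ are $Q_1,\dots,Q_5$ and one prime that contains $a$. This gives (2).

The first containment in (3) is clear. For the second, a squarefree monomial outside $(x_6,\dots,x_n)+\fa_rS$ involves at most $6+h+s-r=d$ variables. For (4), the component $C\otimes\Lambda/\p_{[r]}$ has multiplicity $\binom{s-1}r$. The facets of $\Delta$ are all the sets of $d$ variables, except those that contain exactly $s-i$ of the $\lambda_j$ for some $i<r$.

It remains to prove (5). Let $\omega=\Ext^{v-d}_S(S/I,S(-n))$. By local duality we must show that $b$ is injective on $\omega_{-1}$. Suppose that $0\neq\theta\in\omega_{-1}$ and $b\theta=0$. After multiplying $\theta$ by an element of $\Lambda$, we may assume that $\p=\Ann_\Lambda\theta$ is prime. As $\omega$ is torsion-free over the reduced ring $S/I$, the ideal $\Ann_S\theta$ is an intersection of minimal primes of $I$. All of these primes contain $\p$, and one of them contracts to $\p$.

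If $\p\supseteq\fa_r$, then they are all minimal primes of $K[\Delta]$. So $\theta$ lies in the canonical module of $K[\Delta]$, which vanishes in negative degrees. This is impossible, and hence $\p=\p_\sigma$ for some $\sigma$. The fiber of $S/I$ over $\p$ is then $C_\sigma\otimes\kappa(\p)$, where $\kappa(\p)$ is the residue field. Thus $\theta$ gives a nonzero element of
\[(0:_\omega\p)_\p=\Ext^{v-d}_{S_\p}\big(C_\sigma\otimes\kappa(\p),S_\p(-n)\big).\]
By the Koszul complex, this is a free $C_\sigma\otimes\kappa(\p)$-module on one generator, of degree
\[n-1-\sum_{i\notin\sigma}\deg f_i=\deg f_\sigma-1.\]
Since $\theta$ has degree $-1$, we must have $\sigma=\emptyset$ and $\p=0$. But then the part of degree $-1$ is free over $\kappa(0)[a]$, and $b$ is injective on it. This contradiction proves (5).
\end{proof}

We can now prove Theorem \ref{main theorem}, in the following precise form.

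\begin{theorem}
\label{main theorem 2}
Let $h$ be the number of generators of the ideal $\fc$ of Proposition \ref{gadget}, and let $r$ and $w$ be as above. For every $s\geq r+2$ there is an equidimensional $F$-injective complete local ring $R$ with residue field $K$, of dimension $d=s+4$ and embedding dimension $v=s+w$, such that
\[e(R)-\binom vd\ \geq\ \binom{s-1}{r}-\sum_{i=0}^{r-1}\binom si\binom w{i+4}.\]
The right hand side is a polynomial in $s$ with leading term $s^r/r!$.
\end{theorem}
\begin{proof}
Take $I$ and $b$ from Proposition \ref{graded}. Put $I_N=Q_1\cap\cdots\cap Q_4$ and $I_Z=I_N+Q_5$. Let $I^-$ be the intersection of all minimal primes of $I$ other than $Q_1,\dots,Q_4$. Then $I=I_N\cap I^-$, and $bQ_5\subseteq I^-$ by Proposition \ref{graded} (2). We now replace $S$ and these ideals by their completions, so that $S/I_N=N[[\lambda]]$ and $S/I_Z=Z[[\lambda]]$.

\medskip
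{\it Step 1: the ring $R$.} Define a surjection of $K[[\lambda]]$-algebras $\psi\colon S\to G[[\lambda]]$ as follows. Send $a,x_1,\dots,x_4$ to preimages in $G$ of the corresponding elements of $N$, and send $x_5$ to $-\psi(x_1+\cdots+x_4)$. Send $x_6,\dots,x_n$ to zero, and send $z_1,\dots,z_h$ to generators of $\fc$. Its kernel $I_G$ satisfies $I_G+(z_1,\dots,z_h)=I_N$, and so $I_G+Q_5=I_Z$.

By Proposition \ref{gadget} (1), $\iota_b\psi$ agrees modulo $b$ with the projection $\operatorname{pr}\colon S\to S/I_Z$. Lifting the images of the variables, we find a $K[[\lambda]]$-algebra endomorphism $\alpha$ of $S$ with $\alpha\equiv\operatorname{id}$ modulo $b$ and $\operatorname{pr}\circ\,\alpha=\iota_b\psi$. Since $b\in\m^2$, it is an automorphism. Moreover $\alpha(b)$ is a unit multiple of $b$. We set
\[I'_G=\alpha(I_G),\qquad R=S/(I'_G\cap I^-).\]
Then $I'_G\subseteq I_Z$. The map $\psi\alpha^{-1}$ identifies $S/I'_G$ with $G[[\lambda]]$, and it identifies the projection $S/I'_G\to S/I_Z$ with $\iota_b$. The ring $R$ is equidimensional of dimension $d$. It has embedding dimension $v$, since it surjects onto the completion of $K[\Delta]$. The inequality for $e(R)$ follows from $e(R)\geq e(S/I^-)$ and Proposition \ref{graded} (4). It remains to prove that $R$ is $F$-injective.

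\medskip
{\it Step 2: the kernel of $R\to S/I'_G$.} Let $J=I_N/I\cong(I_N+I^-)/I^-$. The ring $S/I_N$ is Cohen-Macaulay of dimension $d$, and its local cohomology lives in degrees $\leq0$. So $J$ is Cohen-Macaulay of dimension $d$, the module $H^d_\m(J)$ is tame, and $H^d_\m(J)_1=H^d_\m(S/I)_1$ is $b$-divisible.

We claim that $I'_G+I^-=I_G+I^-$. For $y\in I_G$ we have $\alpha(y)-y\in bS\cap I_Z=bI_Z$, so $I'_G+bI_Z=I_G+bI_Z$. By Nakayama's lemma, $I_Z=I_G+Q_5$ implies $I_Z=I'_G+Q_5$. Since $bQ_5\subseteq I^-$, both $I'_G+I^-$ and $I_G+I^-$ contain $bI_Z$, and the claim follows.

The kernel $J'$ of $R\to S/I'_G$ is therefore the submodule $(I_G+I^-)/I^-$ of $J$, compatibly with Frobenius. We have $J/J'=I_N/(I_G+I)=\fc[[\lambda]]/\psi(I)$. By Proposition \ref{graded} (3) and the flatness of $N[[\lambda]]$ over $K[[\lambda]]$,
\[\fa_r\fc[[\lambda]]\subseteq\psi(I)\subseteq\fc[[\lambda]]\cap\fa_rG[[\lambda]]=\fa_r\fc[[\lambda]].\]
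So $J/J'$ is the completed tensor product of $\fc$ and $\Lambda/\fa_r$. It is $F$-injective, and its dimension is at most $d-r\leq d-3$. Consequently $H^d_\m(J')=H^d_\m(J)$ and $H^{d-1}_\m(J')=0$, while $H^i_\m(J')\cong H^{i-1}_\m(J/J')$ for $i\leq d-2$.

By Proposition \ref{gadget} (2), $S/I'_G$ is $F$-injective of depth at least $d-1$. Hence for $i\leq d-2$ we have $H^i_\m(R)=H^i_\m(J')$, on which Frobenius is injective. In the remaining degrees we have the exact sequence
\begin{equation}
\label{final}
0\to H^{d-1}_\m(R)\to H^{d-1}_\m(S/I'_G)\xrightarrow{\ \delta\ }H^d_\m(J)\to H^d_\m(R)\to H^d_\m(S/I'_G)\to0.
\end{equation}
In particular Frobenius is injective on $H^{d-1}_\m(R)$.

\medskip
{\it Step 3: the image of $\delta$ is $H^d_\m(J)_1$.} Let $L=I_Z/Q_5$. Reduction modulo $Q_5$ gives a commutative diagram with exact rows:
\[
\begin{array}{ccccccccc}
0&\to&J'&\to&R&\to&S/I'_G&\to&0\\
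&&\downarrow&&\downarrow&&\downarrow\\
0&\to&L&\to&S/Q_5&\to&S/I_Z&\to&0.
\end{array}
\]
The right vertical map is $\iota_b$. The left one is the restriction of the surjection $J\to L$, which induces a degree preserving surjection $\rho\colon H^d_\m(J)\to H^d_\m(L)$. The connecting map $H^{d-1}_\m(S/I_Z)\to H^d_\m(L)$ is bijective in degree one, because the local cohomology of $S/Q_5$ lives in negative degrees. So Proposition \ref{gadget} (3) gives
\[\rho(\im\delta)=H^d_\m(L)_1=\rho\big(H^d_\m(J)_1\big).\]
The kernel of $J\to L$ is $(I_N\cap Q_5)/I$, which is killed by $b$. Thus multiplication by $b$ on $J$ factors through $J\to L$, and multiplication by $b$ on $H^d_\m(J)$ factors through $\rho$. It follows that
\[b\cdot\im\delta=b\cdot H^d_\m(J)_1.\]
The right hand side equals $H^d_\m(J)_1$. The left hand side equals $\im\delta$, because $H^{d-1}_\m(S/I'_G)\cong H^3_\m(G)\otimes H^s_\m(\Lambda)$ is $b$-divisible. Here we use Proposition \ref{gadget} (2) and the fact that $\alpha$ preserves $b$ up to a unit. Hence $\im\delta=H^d_\m(J)_1$.

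Since $H^d_\m(J)$ is tame, Frobenius is injective on the cokernel of $\delta$. By (\ref{final}), it is injective on $H^d_\m(R)$. This completes the proof that $R$ is $F$-injective.
\end{proof}

Corollary \ref{main corollary} is contained in the next statement.

\begin{corollary}
Let $R$ be as in Theorem \ref{main theorem 2} with $s\gg0$, and let $\q$ be a minimal reduction of $\m$. Then $l(R/\q^F)<e(\q,R)$ and $\overline{\q^{d+1}}\not\subseteq\q$.
\end{corollary}
\begin{proof}
By Lemma \ref{colength},
\[l(R/\q^F)\leq l(R/(\q+\m^{d+1}))\leq\binom vd<e(R)=e(\q,R)\leq l(R/\q).\]
So $\q$ does not contain $\m^{d+1}$, whereas $\overline{\q^{d+1}}$ does.
\end{proof}

\begin{remark}
Our rings are reduced and equidimensional, but they are not domains, and we have not tried to make their dimension small. We do not know whether Question \ref{question} has a positive answer for normal rings, or what the least dimension of a counterexample is.
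\end{remark}

\end{document}
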